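\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage[margin=1in]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\bt}{\mathcal{T}^+}
\newcommand{\bv}{\mathcal{V}^+}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\tH}{\tilde{H}}
\newcommand{\SWF}{\mathit{SWF}}
\newcommand{\SWFH}{\mathit{SWFH}}
\newcommand{\HF}{\mathit{HF}}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\vol}{vol}

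\title[Pin(2)-equivariant Floer homology of Seifert spaces]{A Short Computation of the Pin(2)-Equivariant Seiberg-Witten Floer Homology of Seifert Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Stoffregen's formula for the $\mathrm{Pin}(2)$-equivariant Seiberg-Witten Floer homology of a Seifert rational homology sphere in terms of its Heegaard Floer homology. The horizontal Dirac term of the Chern-Simons-Dirac functional is itself monotone along the Seiberg-Witten flow. It follows that the reducible separates the set of bounded trajectories into two conjugate halves, and compactness transfers this splitting to the Conley index. The argument needs no description of moduli spaces, no transversality, and no surgery exact triangle.
\end{abstract}

\maketitle

\section{Introduction}

Let $Y$ be a rational homology three-sphere with a spin structure $\s$, let $G=\mathrm{Pin}(2)=S^1\cup jS^1$, and let $\F=\mathbb{Z}/2$. Manolescu \cite{M03,M16} associates to $(Y,\s)$ a $G$-equivariant stable homotopy type $\SWF(Y,\s)$. Its $S^1$-Borel homology, a module over $H^*(BS^1)=\F[U]$, is isomorphic to the Heegaard Floer homology $\HF^+(Y,\s)$. Its $G$-Borel homology $\SWFH^G(Y,\s)$ is a module over $H^*(BG)=\F[q,v]/(q^3)$, and is the source of the homology cobordism invariants $\alpha,\beta,\gamma$. The variables $q,U,v$ lower degree by $1,2,4$. Stoffregen \cite{Sto} showed that for Seifert spaces the first module determines the second. The purpose of this paper is to prove his theorem directly from the construction of $\SWF(Y,\s)$.

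Write $\bt_d$ for $\F[U,U^{-1}]/U\F[U]$, graded so that its lowest degree is $d$, and $\bt_d(n)$ for its submodule of dimension $n$. Define $\bv_d$ and $\bv_d(n)$ in the same way over $\F[v]$. Set $M[k]_n=M_{n+k}$, and let $\res M$ denote an $\F[U]$-module $M$ regarded as an $\F[v]$-module through $v=U^2$. A Seifert space is \emph{negative} if it is the circle bundle of an orbifold line bundle of negative degree. The following is \cite[Theorem 1.1]{Sto}, with the constants and the $q$-action of \cite[Corollary 5.4]{Sto} written out.

\begin{thm}[Stoffregen]\label{thm:main}
Let $Y$ be a negative Seifert rational homology sphere whose base orbifold has underlying space $S^2$, and let $\s$ be a spin structure on $Y$.

\textup{(a)} There are $s\in\mathbb{Q}$, $N\geq0$, odd integers $d_i$ and integers $n_i$ with
\[ d_1<\dots<d_N\leq 1<d_N+2n_N<\dots<d_1+2n_1, \]
and a finite-dimensional graded $\F[U]$-module $J$, such that, with $(d_{N+1},n_{N+1})=(1,0)$,
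\begin{equation}\label{eq:hf}
\HF^+(Y,\s)[s]\cong \bt_{d_1+2n_1-1}\oplus\bigoplus_{i=1}^N\bt_{d_i}\Big(\frac{d_{i+1}+2n_{i+1}-d_i}{2}\Big)\oplus\bigoplus_{i=1}^N\bt_{d_i}(n_i)\oplus J^{\oplus2}.
\end{equation}
The graded module $\HF^+(Y,\s)$ determines all of these data.

\textup{(b)} Let $A_i$ and $A_i'$ be the summands of
\[ \res\bt_{d_i}(n_i)=\bv_{d_i}(\lfloor\tfrac{n_i+1}{2}\rfloor)\oplus\bv_{d_i+2}(\lfloor\tfrac{n_i}{2}\rfloor) \]
lying in degrees $1$ and $3$ modulo $4$, respectively. Put $\bv_a(b)\succeq\bv_{a'}(b')$ if $a\geq a'$ and $a+4b\geq a'+4b'$. Let $\bv_{a_1}(b_1),\dots,\bv_{a_{N'}}(b_{N'})$, with $a_1<\dots<a_{N'}$, be the distinct maximal members of the list $A_1,\dots,A_N$. Delete one copy of each from the list, and let $J''$ be the sum of the remaining $A_i$ and of all the $A_i'$. Then, with $(a_{N'+1},b_{N'+1})=(1,0)$, there is an isomorphism of $\F[v]$-modules
\begin{equation}\label{eq:swfh}
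\begin{split}
\SWFH^G(Y,\s)[s]\cong{}& \bv_{4\lfloor (d_1+2n_1+1)/4\rfloor}\oplus\bv_1\oplus\bv_2\\
&\oplus\bigoplus_{i=1}^{N'}\bv_{a_i}\Big(\frac{a_{i+1}+4b_{i+1}-a_i}{4}\Big)\oplus J''\oplus\res J.
\end{split}
\end{equation}
Under it, $q$ maps $\bv_2$ isomorphically to $\bv_1$, and $\bv_1$ onto the first summand. It takes a nonzero element of $A_i'$ of degree $4k+3$ to the nonzero element of $\bv_2$ of degree $4k+2$ if $k\geq0$, and to zero if $k<0$. It vanishes on all the other summands.
\end{thm}

As in \cite{Sto}, the Manolescu invariants can then be expressed through the correction term $d$ and the Neumann-Siebenmann invariant $\bar\mu$.

\begin{cor}\label{cor:beta}
In Theorem \ref{thm:main}, $\beta(Y,\s)=\gamma(Y,\s)=s/2$, and $\alpha(Y,\s)$ is the least element of $s/2+2\mathbb{Z}$ that is at least $d(Y,\s)/2$. Every Seifert integral homology sphere, with either orientation, has $\beta=-\bar\mu$.
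\end{cor}

We know of three earlier routes to Theorem \ref{thm:main}. Stoffregen shows that, away from the reducible, $\SWF(Y,\s)$ is a wedge of two pieces exchanged by $j$. He builds these pieces one critical point at a time. This uses the description of the moduli spaces by Mrowka, Ozsv\'ath and Yu \cite{MOY}, the equivariant generic perturbations of Lin \cite{Lin}, compactness for broken trajectories under varying perturbations, and the comparison of exact and approximate critical points and trajectories in \cite{LM}. Dai \cite{Dai} computes Lin's version of the theory for almost-rational plumbings, using the Gysin sequence and the identification of Floer homology with lattice cohomology, which rests on the surgery exact triangle. His result passes to $\SWFH^G$ through the comparison theorem of Pandit \cite{Pan}. Finally, Dai, Sasahira and Stoffregen \cite{DSS} determine the whole spectrum for these plumbings, by carrying out the lattice argument at the level of spectra. The last two routes cover more manifolds than ours.

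We keep Stoffregen's idea of a splitting, but obtain both pieces at once, without finding the critical points. The fiber direction decomposes a spinor as $\psi_++\psi_-$. Let $\cW$ be the term of the Chern-Simons-Dirac functional $\cL$ that couples $\psi_+$ to $\psi_-$. After a constant is added to the Dirac operator, a short calculation gives
\[ \langle\grad\cL,\grad\cW\rangle=\|\grad\cW\|^2. \]
This forces one of $\psi_\pm$ to vanish along each bounded trajectory. Hence the function $\|\psi_+\|^2-\|\psi_-\|^2$, which is odd under $j$, has no zero on the bounded trajectories other than the reducible. Nonvanishing on a compact set is an open condition, so it survives finite-dimensional approximation, however degenerate the irreducible critical points may be. One attractor-repeller sequence then expresses both Borel homologies through kernels and cokernels of a single map, and one lemma on cyclic modules, applied twice, gives (\ref{eq:hf}) and (\ref{eq:swfh}).

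Several of the ingredients have earlier sources. The modified Dirac operator and the vanishing of one spinor component along flow lines are due to \cite{MOY}, where the vanishing is proved by integration by parts on the cylinder, for flow lines with decay at the ends. The anticommutator we use, and the facts about critical points in Section \ref{sec:seifert}, go back to \cite{MOY} and to Nicolaescu \cite{Nic98}. The displayed identity is a form of that integration by parts which needs no decay estimates; it is modeled on the vanishing argument for Witten's equation \cite{Wit}. Section \ref{sec:split} condenses \cite[\S3]{Sto}, from which we take the use of the Gysin sequence and the changes of basis. All of these ingredients are proved below. From Floer theory, the proof of Theorem \ref{thm:main} quotes only the construction of the spectrum (Facts \ref{fact:index} and \ref{fact:compact}) and, in order to state the answer in terms of $\HF^+$, the isomorphism of Fact \ref{fact:hf}. We do not revisit the results of \cite{Sto} on local equivalence.

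Section \ref{sec:split} contains the algebra. Section \ref{sec:approx} recalls finite-dimensional approximation and gives a criterion for the Conley index to split. Section \ref{sec:seifert} verifies the criterion for Seifert spaces and proves Theorem \ref{thm:main}, and Section \ref{sec:appl} deduces Corollary \ref{cor:beta}. Homology has coefficients in $\F$.

\section{Split spaces}\label{sec:split}

\subsection{Borel homology}
For a pointed $G$-space $X$, dividing by $j$ gives a map $p_*\colon\tH^{S^1}_*(X)\to\tH^G_*(X)$ with $p_*U^2=vp_*$. The Gysin sequence of this double cover shows that
\begin{equation}\label{eq:gysin}
\im p_*=\ker q.
\end{equation}
The deck transformation $j_*$ commutes with $U$, and $p_*j_*=p_*$. For $X=S^0$, the map $p_*$ is
\[ \pi\colon\bt_0\longrightarrow H_*(BG)=\bv_0\oplus\bv_1\oplus\bv_2, \]
which is bijective in degrees divisible by $4$ and zero in other degrees. Here $q$ acts by isomorphisms $\bv_2\to\bv_1\to\bv_0$. By the Thom isomorphism, the same holds for the one-point compactification $E^+$ of any representation $E$ of $G$, up to a shift by $\dim E$. See \cite[\S2]{M16} for background. We also let $\iota\colon\bt_0\to\bv_2$ be the map that is bijective in degrees $2$ modulo $4$ and zero in other degrees.

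The next definition is a variant of the $j$-splitness of \cite{Sto}.

\begin{defn}
A pointed $G$-space $X$ is \emph{split over} a representation $E$ if there is a cofiber sequence of $G$-spaces
\[ E^+\longrightarrow X\longrightarrow G_+\wedge_{S^1}Z=Z\vee jZ, \]
where $Z$ is a pointed $S^1$-space with finite-dimensional Borel homology.
\end{defn}

For the rest of this section, $X$ is split over $E$ and all degrees are lowered by $\dim E$. Put $M=\tH_*^{S^1}(Z)$, and let $\partial\colon M\to\bt_0$ be the restriction of the connecting homomorphism. It is $\F[U]$-linear of degree $-1$.

\subsection{Calculation of $\tH^G_*(X)$}

\begin{prop}\label{prop:homology}
There are isomorphisms, of $\F[U]$-modules and of $\F[v]$-modules respectively,
\[ \tH^{S^1}_*(X)\cong\coker\partial\oplus\ker\partial\oplus M,\qquad \tH^G_*(X)\cong\coker(\pi\partial)\oplus\ker(\pi\partial). \]
The action of $q$ on $\coker(\pi\partial)$ is induced from $H_*(BG)$, and on $\ker(\pi\partial)$ it is $\iota\partial$.
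\end{prop}

\begin{proof}
Identify $\tH^{S^1}_*(jZ)$ with $M$ by $j_*$, and $\tH^G_*(Z\vee jZ)$ with $M$ by $p_*$. Since $j_*$ is the identity on $\bt_0$, the two long exact sequences form a commutative diagram
\[
\begin{CD}
\bt_0 @>>> \tH^{S^1}_*(X) @>>> M\oplus M @>{\partial+\partial}>> \bt_0\\
@V{\pi}VV @V{p_*}VV @V{+}VV @V{\pi}VV\\
H_*(BG) @>>> \tH^G_*(X) @>{\phi}>> M @>{\pi\partial}>> H_*(BG).
\end{CD}
\]
The module $\coker\partial$ is divisible by $U$, hence injective as a graded $\F[U]$-module. So there is an $\F[U]$-linear section $\sigma\colon\ker(\partial+\partial)\to\tH^{S^1}_*(X)$. The map $(x,y)\mapsto(x+y,y)$ identifies $\ker(\partial+\partial)$ with $\ker\partial\oplus M$, which gives the first isomorphism.

Let $x\in\ker(\pi\partial)$ have degree $n$. If $n\not\equiv3\pmod4$, then $\pi$ is injective in degree $n-1$, so $\partial x=0$, and we lift $x$ to $\hat x=p_*\sigma(x,0)$. If $n\equiv3\pmod4$, then $H_n(BG)=0$, so $x$ has a unique lift $\hat x$. As $v$ preserves degrees modulo $4$, the map $x\mapsto\hat x$ is an $\F[v]$-linear section of $\phi$. This gives the second isomorphism.

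If $\partial x=0$, then $\hat x=p_*\sigma(x,0)$ in either case, and $q\hat x=0$ by (\ref{eq:gysin}). Suppose that $\partial x\neq0$, so that $n\equiv3\pmod 4$. The diagram shows that $\phi(\im p_*)\subset\ker\partial$, and hence $q\hat x\neq0$ by (\ref{eq:gysin}). On the other hand, (\ref{eq:gysin}) for $Z\vee jZ$ shows that $q$ vanishes on $M$. So $q\hat x$ lies in $\coker(\pi\partial)$, whose only nonzero element of degree $n-1$ is $\iota\partial x$.
\end{proof}

\subsection{Normal forms}
Let $(t,\ell)$ be $(U,2)$ or $(v,4)$, and let $T_d$ be the corresponding tower $\bt_d$ or $\bv_d$. Write $[a,h)$ for the cyclic $\F[t]$-module with one basis element in each of the degrees $a,a+\ell,\dots,h-\ell$. Every finite-dimensional graded $\F[t]$-module is a sum of these, with unique multiplicities.

The image of a nonzero homomorphism $[a,h)\to T_0$ of degree $-1$ fills the degrees $0,\ell,\dots,h-\ell-1$. So such a map exists only if $a\equiv1\pmod\ell$ and $a\leq1<h$, and it is injective in positive degrees. Put $[a,h)\succeq[a',h')$ if $a\geq a'$ and $h\geq h'$.

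\begin{lem}\label{lem:normal}
Let $K$ be a finite sum of modules $[a,h)$, and let $\delta\colon K\to T_0$ be a homomorphism of degree $-1$ that is nonzero on each summand. Select one copy of each maximal summand, and let $K'$ be the sum of the unselected summands. The selected summands $[a_i,h_i)$ can be numbered so that
\[ a_1<\dots<a_r\leq1=:h_{r+1}<h_r<\dots<h_1. \]
After an automorphism of $K$ fixing them, $\delta$ vanishes on $K'$. Moreover,
\[ \coker\delta=T_{h_1-1},\qquad\ker\delta\cong K'\oplus\bigoplus_{i=1}^r[a_i,h_{i+1}). \]
\end{lem}

\begin{proof}
The numbering exists because distinct maximal summands are incomparable. Let $x_i$ generate $[a_i,h_i)$. If $x$ generates an unselected summand $[a,h)$, choose $i$ with $[a_i,h_i)\succeq[a,h)$, and replace $x$ by $x+t^{(h_i-h)/\ell}x_i$. This element lies in $\ker\delta$, and it has the same annihilator as $x$ because $a_i\geq a$. These replacements define the automorphism.

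The image of $\delta$ is generated by $\delta x_1$. This gives the cokernel, and shows that $\delta$ has rank $(h_1-1)/\ell$. Set $x_{r+1}=0$ and $y_i=t^{(h_i-h_{i+1})/\ell}x_i+x_{i+1}\in\ker\delta$. Since the $a_i$ increase, $\F[t]y_i$ projects isomorphically onto $[a_i,h_{i+1})\subset[a_i,h_i)$, and it projects to zero in the earlier summands. So the sum of $K'$ and the $\F[t]y_i$ is direct. Its codimension is $\sum(h_i-h_{i+1})/\ell=(h_1-1)/\ell$, and it is therefore all of $\ker\delta$.
\end{proof}

\begin{thm}\label{thm:split}
Parts \textup{(a)} and \textup{(b)} of Theorem \ref{thm:main} hold, with $s=0$, for $\tH^{S^1}_*(X)$ and $\tH^G_*(X)$ in place of $\HF^+(Y,\s)$ and $\SWFH^G(Y,\s)$.
\end{thm}

\begin{proof}
Decompose $M$ into cyclic $\F[U]$-modules, and apply Lemma \ref{lem:normal} to those on which $\partial$ is nonzero. We obtain $M=J\oplus\bigoplus_{i=1}^N[d_i,h_i)$, where $\partial$ vanishes on $J$ and on none of the other summands. With $h_i=d_i+2n_i$, the lemma and Proposition \ref{prop:homology} give (\ref{eq:hf}).

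For uniqueness, consider any decomposition of the form (\ref{eq:hf}). The intervals
\[ [d_1,h_1)\supset[d_1,h_2)\supset[d_2,h_2)\supset\dots\supset[d_N,h_N)\supset[d_N,1) \]
decrease strictly, and only the last can be empty. Their shifts by $s$ are thus recovered by listing the finite cyclic summands of odd multiplicity in order of decreasing dimension, and appending the zero module if their number is odd. The alternating sum of these dimensions is $(h_1-1)/2$, while the infinite tower begins in degree $s+h_1-1$. This determines $s$, then the $d_i$ and $n_i$, and finally $J$.

Over $\F[v]$ we have $M=\res J\oplus\bigoplus A_i'\oplus\bigoplus A_i$. The map $\pi\partial$ takes values in $\bv_0$, vanishes on $\res J$ and on the $A_i'$, and is nonzero on each $A_i$. Lemma \ref{lem:normal}, applied to $\bigoplus A_i$, identifies $\ker(\pi\partial)$ with the second line of (\ref{eq:swfh}). The image of $\pi\partial$ is the part of $\bv_0$ in degrees less than $h_1-1$, so $\coker(\pi\partial)$ is the first line. Finally, $\iota\partial$ vanishes on $\res J$ and on the $A_i$, and on each $A_i'$ it is injective in positive degrees and zero in negative degrees. Part (b) now follows from Proposition \ref{prop:homology}.
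\end{proof}

\section{Seiberg-Witten Floer spectra}\label{sec:approx}

\subsection{Finite-dimensional approximation}
In this section $(Y,\s)$ is any spin rational homology sphere, with a metric $g$, spinor bundle $\mathbb{S}$ and Dirac operator $D$. As in \cite{KM}, Clifford multiplication $\rho$ is skew-adjoint and $\rho(e_1)\rho(e_2)\rho(e_3)=1$ for an oriented orthonormal frame. We identify vectors with $1$-forms. Fix $m\in\R$. For a real $1$-form $a$ and a spinor $\psi$, put $D_a=D+m+i\rho(a)$ and
\[ \cL(a,\psi)=\frac12\int_Ya\wedge da+\frac12\int_Y\langle D_a\psi,\psi\rangle. \]
For $m=0$ this is the usual Chern-Simons-Dirac functional, at the connection form $ia$. All inner products are real. Define a $1$-form $\tau(\psi)$ by $\langle\tau(\psi),b\rangle=\frac12\langle i\rho(b)\psi,\psi\rangle$. The $L^2$ gradient of $\cL$ is
\[ \grad\cL=(*da+\tau(\psi),\,D_a\psi). \]
The circle acts on $\psi$ by scalars, and $j(a,\psi)=(-a,j\psi)$, where $j$ is an antilinear isometry of $\mathbb{S}$ commuting with $D$ and with Clifford multiplication by real vectors.

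Let $V$ be the $L^2_k$ completion of the Coulomb slice $\ker d^*\oplus\Gamma(\mathbb{S})$, for a fixed $k\geq5$, with the norm defined by powers of $(*d,D)$. Let $B(r)\subset V$ be the closed ball of radius $r$ about $0$. Up to time-dependent gauge transformations, the downward gradient lines of $\cL$ are the solutions in $V$ of
\[ \dot x=-lx-c(x),\qquad l=(*d,\,D+m). \]
Here $c\colon V\to V$ is a $G$-equivariant sum of bounded quadratic and cubic terms, with $c(a,0)=0$. Let $V^\lambda$ be the sum of the eigenspaces of $(*d,D)$ with eigenvalues in $(-\lambda,\lambda)$, and let $p^\lambda$ be the (smoothed) spectral projection to it. The approximate flow on $V^\lambda$ is $\dot x=-lx-p^\lambda c(x)$. We let $\lambda=\infty$ refer to the original equation. A \emph{trajectory} is a solution defined on all of $\R$.

\begin{fact}\label{fact:index}
For $\lambda=\infty$, the bounded trajectories are smooth and their union $S$ is bounded. Fix $R\gg0$. For large finite $\lambda$, the union $S^\lambda$ of the trajectories contained in $B(R)$ is an isolated invariant set, and $\SWF(Y,\s)$ is the desuspension of its $G$-equivariant Conley index $I(S^\lambda)$ by $V^\lambda_-\oplus\frac12n(Y,\s,g)\mathbb{H}$. Here $V^\lambda_-\subset V^\lambda$ is the nonpositive eigenspace of $(*d,D)$, and $n(Y,\s,g)\in\mathbb{Q}$ is Manolescu's correction term.
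\end{fact}

\begin{fact}\label{fact:compact}
Let $x_n$ be trajectories in $B(R)$ for parameters $\lambda_n\leq\infty$ tending to $\infty$. A subsequence converges in $V$, uniformly on compact time intervals, to a trajectory in $S$.
\end{fact}

For $m=0$ these statements constitute the construction of the spectrum in \cite{M03,M16}. The bound and the convergence are given with the term $\frac m2\|\psi\|_{L^2}^2$ included in \cite[\S3]{KLS}. The index does not depend on $m$, by continuation through $G$-equivariant flows; see \cite[\S6.1]{LM} and \cite[\S2]{BH}.

Apply Fact \ref{fact:compact} to the translates of a trajectory $x$ in $S$. Since $\cL(x(t))$ is bounded and monotone, $\cL$ is constant on the limit. Thus
\begin{equation}\label{eq:limits}
x(t)\text{ converges to critical points along suitable sequences }t\to\infty\text{ and }t\to-\infty.
\end{equation}

A compact invariant set $A\subset S^\lambda$ is an \emph{attractor} if it is the $\omega$-limit set of one of its neighborhoods in $S^\lambda$. Its dual repeller $A^*$ consists of the points of $S^\lambda$ whose $\omega$-limit sets miss $A$. Both are isolated invariant sets, and if $A$ is $G$-invariant there is a cofiber sequence of $G$-spaces \cite{Con,Flo,M16}
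\begin{equation}\label{eq:attractor}
I(A)\longrightarrow I(S^\lambda)\longrightarrow I(A^*).
\end{equation}

The last quoted result combines \cite{LM} with \cite{KLT} or \cite{CGH,Tau}; see \cite{CG,Ram} for the gradings.

\begin{fact}\label{fact:hf}
The absolutely graded $\F[U]$-modules $\tH^{S^1}_*(\SWF(Y,\s))$ and $\HF^+(Y,\s)$ are isomorphic.
\end{fact}

\subsection{A criterion for splitting}

\begin{prop}\label{prop:criterion}
Suppose that
\begin{enumerate}
\item[(i)] $D+m$ is invertible;
\item[(ii)] $\cL$ is positive at every nonzero critical point in $V$;
\item[(iii)] some continuous $S^1$-invariant function $f\colon V\to\R$ with $f\circ j=-f$ has no zero on $S\setminus\{0\}$.
\end{enumerate}
Then for large $\lambda$ the index $I(S^\lambda)$ is split over the negative eigenspace $E$ of $l$ in $V^\lambda$.
\end{prop}

\begin{proof}
\emph{The origin is isolated, uniformly in $\lambda$.} By (i) and $b_1(Y)=0$, the spectrum of $l$ misses an interval $(-\mu,\mu)$. Choose $C$ with $\|c(x)\|\leq C\|x\|^2$ on $B(1)$. Let $\theta\in[0,1]$ and $\lambda\leq\infty$, and let $x\colon\R\to B(1)$ solve $\dot x+lx=-\theta p^\lambda c(x)$. Variation of constants, from $-\infty$ on the positive eigenspace of $l$ and from $+\infty$ on the negative one, gives
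\[ \|x(t)\|\leq\int_\R e^{-\mu|t-u|}\,C\|x(u)\|^2\,du\leq\frac{2C}{\mu}\sup\|x\|^2. \]
Fix $0<r<\min(1,R,\mu/2C)$. The only such solution in $B(r)$ is then $x=0$. For finite $\lambda$, continuation in $\theta$ shows that $I(\{0\})=E^+$.

\emph{The origin is an attractor, uniformly in $\lambda$.} By (ii) and (\ref{eq:limits}), $\cL\geq0$ on $S$. Since $\cL$ strictly decreases along the flow at noncritical points, $\cL>0$ on $S\setminus\{0\}$. We claim that there is $\epsilon>0$ such that, for all large $\lambda$, the forward orbit of $S^\lambda\cap B(\epsilon)$ stays in $B(r)$. Otherwise there are $\lambda_n\to\infty$, trajectories $x_n$ in $S^{\lambda_n}$ and times $t_n<0$ with
\[ x_n(t_n)\to0,\qquad x_n([t_n,0])\subset B(r),\qquad\|x_n(0)\|=r. \]
Pass to a limit $x$ in $S$. If the $t_n$ have a bounded subsequence, then $x$ passes through $0$ at some time $t\leq0$. If not, then $x((-\infty,0])\subset B(r)$, and the critical point that (\ref{eq:limits}) provides as $t\to-\infty$ lies in $B(r)$, so it is $0$. In both cases $\cL(x(0))\leq0$, although $\|x(0)\|=r$. This contradiction proves the claim.

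The $\omega$-limit set of $S^\lambda\cap B(\epsilon)$ is now an invariant subset of $B(r)$, so it equals $\{0\}$. Hence $A=\{0\}$ is an attractor, and $A^*$ is disjoint from $B(\epsilon)$.

\emph{The repeller has two halves.} For large $\lambda$, the function $f$ has no zero on $S^\lambda\setminus B(\epsilon)$, since by Fact \ref{fact:compact} a sequence of such zeros would accumulate at a zero in $S\setminus\{0\}$. So $A^*$ is the disjoint union of the isolated invariant set $A^*\cap\{f>0\}$ and its image under $j$. Choose an $S^1$-equivariant index pair for the former inside $\{f>0\}$, with quotient $Z$. The disjoint union of this pair and its image under $j$ is a $G$-equivariant index pair for $A^*$. Thus $I(A^*)=Z\vee jZ$.

By (iii) we may replace $f$ by $\|\psi\|_{L^2}^2f$ in this argument: a trajectory in $S$ on which $\psi$ vanishes at one time is zero, by Lemma \ref{lem:ucp} below. Then $S^1$ acts freely on $\{f>0\}$, so $\tH_*^{S^1}(Z)=\tH_*(Z/S^1)$. This is the homology of a Conley index in the manifold $\{f>0\}/S^1$, and is finite-dimensional. The sequence (\ref{eq:attractor}) is the required splitting.
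\end{proof}

We have used unique continuation, which we record in the form needed here and in the next section.

\begin{lem}\label{lem:ucp}
Let $a(t)$ be a smooth path of $1$-forms. A smooth solution of $\dot\varphi+D_{a(t)}\varphi=0$ on $\R\times Y$ that vanishes on a nonempty open set, or on a slice $\{t\}\times Y$, is zero. In particular, $0$ is the only point of $S$ with $\psi=0$.
\end{lem}

\begin{proof}
The first assertion is the unique continuation theorem for Dirac-type operators \cite[Chapter 8]{BW}, \cite[\S7.1]{KM}. It shows that a trajectory in $S$ through a point with $\psi=0$ is a bounded solution of $\dot a=-{*da}$. Since $*d$ is invertible on $\ker d^*$, this solution is zero.
\end{proof}

\section{Floer spectra of Seifert spaces}\label{sec:seifert}

\subsection{The Dirac operator}
Let $Y\to\Sigma$ be as in Theorem \ref{thm:main}, and let $\xi$ generate the circle action. Choose an orbifold metric $g_\Sigma$, with area form $\omega$, and a connection form $\eta$ of constant curvature. Suppressing pullbacks, we have
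\[ \eta(\xi)=1,\qquad d\eta=\kappa\,\omega,\qquad g=\eta^2+g_\Sigma, \]
and $Y$ is oriented by $\eta\wedge\omega$. The degree of the fibration is a positive multiple of $-\kappa$, so $\kappa>0$. We take $m=\kappa/4$.

Work in local frames $(e_1,e_2,e_3)$, where $e_1=\xi$ and $(e_2,e_3)$ is the horizontal lift of an oriented orthonormal frame on an orbifold chart. Then $[\xi,e_k]=0$. Write $\rho_k=\rho(e_k)$. In the trivialization of $\mathbb{S}$ given by any oriented orthonormal frame, the formula $\nabla=d+\frac14\sum_{i,k}\langle\nabla e_i,e_k\rangle\rho_i\rho_k$ yields
\[ D=\sum_{k=1}^3\rho_k\big(e_k+\tfrac12\dv e_k\big)-\tfrac14*\sum_{k=1}^3e^k\wedge de^k. \]
In our frames $\dv\xi=0$, and the last term is $-\kappa/4$, because $e^2$ and $e^3$ are pulled back from a surface. Therefore $D_a=P_a+Q_a$, where
\[ P_a=\rho_1\big(\xi+ia(\xi)\big),\qquad Q_a=\sum_{k=2,3}\rho_k\big(e_k+ia(e_k)+\tfrac12\dv e_k\big). \]
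The transition functions between our frames are constant along $\xi$, so $P_a$ and $Q_a$ are globally defined. Both are self-adjoint and gauge covariant.

Write $\psi=\psi_++\psi_-$ according to the eigenvalues $\pm i$ of $\rho_1$. The operator $P_a$ preserves the two eigenbundles, while $Q_a$ and $j$ exchange them. Let $b^h=b-b(\xi)\eta$ denote the horizontal part of a $1$-form $b$. The definition of $\tau$ gives
\begin{equation}\label{eq:tau}
\tau(\psi)=-\tfrac12\big(|\psi_+|^2-|\psi_-|^2\big)\eta+\tau(\psi)^h,\qquad|\tau(\psi)^h|=|\psi_+|\,|\psi_-|.
\end{equation}
We have $[\xi+ia(\xi),\,e_k+ia(e_k)+\frac12\dv e_k]=i\,da(\xi,e_k)$, as well as $\rho_1\rho_2=-\rho_3$ and $\rho_1\rho_3=\rho_2$. Hence
\begin{equation}\label{eq:anti}
P_aQ_a+Q_aP_a=i\sum_{k=2,3}da(\xi,e_k)\,\rho_1\rho_k=-i\rho\big((*da)^h\big).
\end{equation}

\begin{lem}\label{lem:invertible}
The operator $D+m=P_0+Q_0$ is invertible.
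\end{lem}

\begin{proof}
By (\ref{eq:anti}), in $L^2$ norms,
\begin{equation}\label{eq:gap}
\|(D+m)\psi\|^2=\|P_0\psi\|^2+\|Q_0\psi\|^2.
\end{equation}
So a spinor in the kernel is constant along $\xi$ and is annihilated by $Q_0$. On such spinors $Q_0$ is the Dirac operator of the orbifold charts. One of the half-spinor bundles of a surface is a square root of the canonical bundle, and its harmonic sections are the holomorphic ones \cite[\S2]{Hit}. The square of the corresponding component of $\psi$ is thus a holomorphic $1$-form on the orbifold $\Sigma$. It descends to a holomorphic $1$-form on the underlying sphere, and so vanishes. The same argument applied to $j\psi$ disposes of the other component.
\end{proof}

\subsection{A second Lyapunov function}
Consider the gauge-invariant functional
\[ \cW(a,\psi)=\frac12\int_Y\langle Q_a\psi,\psi\rangle,\qquad\grad\cW=(\tau(\psi)^h,\,Q_a\psi). \]

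\begin{lem}\label{lem:lyapunov}
At every configuration, $\langle\grad\cL,\grad\cW\rangle_{L^2}=\|\grad\cW\|_{L^2}^2$.
\end{lem}

\begin{proof}
The difference $\grad\cL-\grad\cW$ is $(*da+\tau-\tau^h,\,P_a\psi)$. Its inner product with $\grad\cW$ is $\langle*da,\tau^h\rangle+\langle P_a\psi,Q_a\psi\rangle$. By (\ref{eq:anti}) and the definition of $\tau$,
\[ \langle P_a\psi,Q_a\psi\rangle=-\tfrac12\big\langle i\rho((*da)^h)\psi,\psi\big\rangle=-\langle*da,\tau^h\rangle.\qedhere \]
\end{proof}

\begin{lem}\label{lem:vanishing}
At every point of $S\setminus\{0\}$, exactly one of $\psi_+$ and $\psi_-$ is identically zero.
\end{lem}

\begin{proof}
Regard the trajectory through the point as a downward gradient line of $\cL$. By Lemma \ref{lem:lyapunov}, $\cW$ is nonincreasing along it. At a critical point of $\cL$ the same lemma gives $Q_a\psi=0$, and so $\cW=0$. By (\ref{eq:limits}), $\cW$ vanishes along the whole trajectory. Lemma \ref{lem:lyapunov} now shows that $\grad\cW$ vanishes as well. That is,
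\[ Q_a\psi_+=Q_a\psi_-=0\quad\text{and}\quad|\psi_+|\,|\psi_-|=0\quad\text{on }\R\times Y. \]
Since $P_a$ preserves the eigenbundles, $\psi_+$ and $\psi_-$ each solve $\dot\varphi+D_a\varphi=0$. If one of them is nonzero somewhere, the other vanishes on an open set, and hence everywhere by Lemma \ref{lem:ucp}. By the same lemma, they cannot both vanish at a point of $S\setminus\{0\}$.
\end{proof}

The sign of the fibration enters only in the next lemma.

\begin{lem}\label{lem:positive}
The functional $\cL$ is positive at every nonzero critical point in $V$.
\end{lem}

\begin{proof}
By (\ref{eq:tau}) and Lemma \ref{lem:vanishing}, such a point has $da=u\,\omega$, where $u=\frac12(|\psi_+|^2-|\psi_-|^2)$ has mean value $\bar u\neq0$. As $u\,\omega$ is closed, $u$ is constant along the fibers. So $u\,\omega=\bar u\,\omega+db$ for a $1$-form $b$ on $\Sigma$, and $a$ differs from $(\bar u/\kappa)\eta+b$ by a closed form. Since $D_a\psi=0$ and $b\wedge\omega=0$,
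\[ \cL(a,\psi)=\frac12\int_Y\Big(\frac{\bar u}{\kappa}\,\eta+b\Big)\wedge u\,\omega=\frac{\bar u^2\vol(Y)}{2\kappa}>0.\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $f(a,\psi)=\|\psi_+\|_{L^2}^2-\|\psi_-\|_{L^2}^2$. Lemmas \ref{lem:invertible}, \ref{lem:positive} and \ref{lem:vanishing} are hypotheses (i), (ii) and (iii) of Proposition \ref{prop:criterion}. So $I(S^\lambda)$ is split over $E$ for large $\lambda$. Theorem \ref{thm:split} and Facts \ref{fact:index} and \ref{fact:hf} give the result, with
\begin{equation}\label{eq:s}
s=\dim E-\dim V^\lambda_--2n(Y,\s,g).\qedhere
\end{equation}
\end{proof}

\section{Applications and examples}\label{sec:appl}

\begin{proof}[Proof of Corollary \ref{cor:beta}]
By definition \cite{M16}, the three infinite towers of $\SWFH^G(Y,\s)$ begin in degrees $2\alpha$, $2\beta+1$ and $2\gamma+2$. The tower of $\HF^+(Y,\s)$ begins in degree $d(Y,\s)=s+d_1+2n_1-1$. The first assertion can now be read from (\ref{eq:swfh}).

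Both $\beta$ and $\bar\mu$ change sign with the orientation, so for the second assertion we may assume that $Y$ is negative. Take $g_\Sigma$ of constant curvature, using the Hopf fibration if $Y=S^3$. For the resulting metrics with short fibers, Ruberman and Saveliev \cite{RS}, using Nicolaescu's calculation of eta invariants \cite{Nic00}, show that $n(Y,\s,g)=\bar\mu(Y)$.

Shorten the fibers by replacing $\eta$ with $\varepsilon\eta$, where $0<\varepsilon\leq1$. This replaces $P_0,Q_0,m$ by $\varepsilon^{-1}P_0,Q_0,\varepsilon m$. By (\ref{eq:gap}), the least absolute value of an eigenvalue of $D+m$ does not decrease, while $m$ tends to $0$. So for small $\varepsilon$ the operators $D+m'$ with $0\leq m'\leq m$ are all invertible. Then $E=V^\lambda_-$, and (\ref{eq:s}) gives $\beta(Y)=s/2=-\bar\mu(Y)$.
\end{proof}

\begin{example}
According to \cite{Sto}, the Brieskorn sphere $Y=\Sigma(7,10,17)$ has $d(Y)=2$, and the finite cyclic summands of odd multiplicity in $\HF^+(Y)$ are $\bt_{-1}(2)$ and $\bt_{-1}(1)$. The procedure in the proof of Theorem \ref{thm:split} gives $s=0$, $N=1$ and $(d_1,n_1)=(-1,2)$. Thus $A_1=\bv_1(1)$, $A_1'=\bv_{-1}(1)$, and
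\[ \SWFH^G(Y)\cong\bv_4\oplus\bv_1\oplus\bv_2\oplus\bv_{-1}(1)\oplus\res J. \]
Here $q$ annihilates $A_1'$, since the towers are zero in degree $-2$. This is the case $k<0$ of Theorem \ref{thm:main}(b), which is left implicit in \cite[Corollary 5.4]{Sto}.
\end{example}

\end{document}
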